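\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, mathtools, enumitem, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
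\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TS}{\operatorname{TS}}
\newcommand{\Mult}{\operatorname{Mult}}

\begin{document}
\title[Ideals, varieties and peak interpolation in $H^2_d$]{Ideals, varieties and peak interpolation\\ in the Drury-Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_d$ be the norm closure of the polynomial multipliers on the Drury-Arveson space. We seek a function in $\A_d$ with a prescribed class modulo a weak-$*$ closed ideal and prescribed values on a compact subset of the sphere, which need not be totally null. We show that solvability is a local condition at the boundary, and we compute the optimal norm. This contains the peak interpolation theorem of Clou\^atre and Davidson and its refinements for $\A_d$ by Davidson and Hartz, and extends them to infinitely many variables. It also classifies the closed ideals of $\A_d$ for finite $d$. We deduce that Pick and peak interpolation holds along every algebraic variety, with no smoothness or transversality assumption. For general varieties it fails, even for a sequence converging to one boundary point.
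\end{abstract}

\subjclass[2020]{46E22, 47L30, 47A13, 32A38}
\keywords{Drury-Arveson space, multiplier algebra, peak interpolation, closed ideals, algebraic varieties}
\maketitle

\section{Introduction}\label{S:intro}

By the theorem of Rudin and Carleson \cite{Rudin56,Carleson}, a function in the disc algebra can be prescribed freely on a closed null subset of the circle. By Pick's theorem, it can be prescribed at finitely many points of the disc, subject to a positivity condition. These two kinds of constraint meet in the description of the closed ideals \cite{Rudin57}. A non-zero closed ideal consists of the functions which are divisible by an inner function $\theta$ and vanish on a closed null set containing the boundary singularities of $\theta$.

In several variables, operator theory leads one to the multiplier algebra $\M_d$ of the Drury-Arveson space, and to the norm closure $\A_d$ of the polynomials in $\M_d$. For $d<\infty$, Clou\^atre and Davidson \cite[Theorem 9.5]{CD16} proved that if $K$ is a closed totally null subset of the sphere $\bS_d$, then each non-zero $f\in\rC(K)$ has an extension $\phi\in\A_d$ with
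\[
 |\phi|<\|f\|_K \ \text{ off } K \qquad\text{and}\qquad \|\phi\|_{\M_d}\le(1+\ep)\|f\|_K .
\]
Davidson and Hartz \cite[Theorems 1.4 and 1.5]{DH} removed the $\ep$. They also showed that, at the cost of an $\ep$, one can impose finitely many Pick conditions in the open ball $\bB_d$ at the same time; Izzo \cite{Izzo} had done so for uniform algebras. Interpolating sequences are treated in \cite{CD18}. Chalmoukis and Hartz \cite{CH} identified the totally null sets as the sets of capacity zero.

In these interpolation theorems the boundary set is totally null and the interior nodes are discrete. This excludes every variety of positive dimension. It is known that each closed ideal of $\A_d$ has the form $\J\cap\I(K)$, where $\J\subset\M_d$ is a weak-$*$ closed ideal and $\I(K)\subset \A_d$ is the ideal of functions vanishing on a closed set $K\subset\bS_d$ \cite{CD18,DH}; the analogue for the ball algebra is due to Hedenmalm \cite{Hed}. These results do not say which pairs $(\J,K)$ occur, nor which data can be interpolated. We settle both points.

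Section \ref{S:prelim} collects background. In Section \ref{S:dual} we describe $\A_d^*$ by a short argument which is also valid for $d=\infty$.

Section \ref{S:local} introduces, for $\zeta\in\bS_d$, the norm closure $\J_\zeta$ of the ideal $\J+(1-\ip{z,\zeta})\M_d$, and the set $\Sigma(\J)$ of points where $\J_\zeta$ is proper. For $d<\infty$, this set consists of the points $\zeta$ such that $\liminf_{z\to\zeta}|\psi(z)|=0$ for all $\psi\in\J$.

The main result is in Section \ref{S:main}. Call $(\J,K)$ \emph{admissible} if $K\supset\Sigma(\J)$ and every element of $\J$ vanishes quasi-everywhere on $K$; one further condition is needed when $d=\infty$. For such a pair, and for $\psi\in\M_d$ and $f\in\rC(K)$, Theorem \ref{T:main} asserts the following.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item There is $\phi\in\A_d$ with $\phi-\psi\in\J$ and $\phi|_K=f$ if and only if $\psi-f(\zeta)\in\J_\zeta$ for every $\zeta\in\Sigma(\J)$.
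\item In that case, the infimum of $\|\phi\|_{\M_d}$ is $\max\{\|\psi+\J\|,\|f\|_K\}$.
\item If moreover $\|\psi+\J\|<\|f\|_K$, then the infimum is attained by a solution with $|\phi|<\|f\|_K$ on $\ol{\bB_d}\setminus K$.
\end{enumerate}
Taking $\J=\M_d$, or $\J$ of finite codimension, gives the theorems of \cite{CD16,DH} quoted above. These special cases now hold for $d=\infty$ as well. Hence the regularity hypothesis in the peak interpolation theorem of \cite{DH} is superfluous for complete Pick spaces (Corollary \ref{C:pick}).

In Section \ref{S:ideals} we show that admissibility costs no generality when $d<\infty$: admissible pairs correspond bijectively to closed ideals of $\A_d$. We also characterize the zero sets of $\A_d$.

Section \ref{S:algebraic} verifies admissibility for an arbitrary algebraic variety $V\subset\bB_d$. As a result, every limit of polynomials in the multiplier norm of $V$ extends to $\A_d$ with almost the same norm, and may be prescribed on a totally null set besides (Theorem \ref{T:algebraic}). Moreover, every multiplier vanishing on $V$ is a bounded pointwise limit of functions in $\A_d$ vanishing on $V$. This answers a question raised by Salomon and Shalit \cite[Section 7.7]{SS} in connection with \cite[Section 7]{DRS15}. The homogeneous case was known \cite{DRS11}.

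One would like the same conclusions for every variety whose closure meets the sphere in a totally null set. Section \ref{S:examples} shows that this is false for $d\ge2$, and that the extra condition for $d=\infty$ cannot be omitted. We consider only scalar data, and we do not treat the spaces without the complete Pick property that are covered by \cite{DH}.

\section{Preliminaries}\label{S:prelim}

Unless otherwise stated, $1\le d\le\infty$ and $\bC^\infty=\ell^2$. The closed ball $\ol{\bB_d}$ carries the weak topology, so it is compact and metrizable. On $\bS_d$ this topology agrees with the norm topology. Polynomials involve finitely many variables. We write $\|\psi\|$ for the multiplier norm and $\|f\|_K$ for the supremum norm on $K$.

\subsection{The Drury-Arveson space and its quotients}

The space $H^2_d$ has reproducing kernel $k_w(z)=(1-\ip{z,w})^{-1}$ on $\bB_d$. The monomials form an orthogonal basis, with $\|z^\alpha\|^2_{H^2_d}=\alpha!/|\alpha|!$. The following facts are standard \cite{Arv,DP,DRS15}.

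In any orthonormal coordinates, $I-\sum_iM_{z_i}M_{z_i}^*$ is the projection onto the constants. The function $\ip{z,w}$ lies in $\A_d$ and has norm $|w|$. The multiplier norm dominates the supremum norm, so functions in $\A_d$ are continuous on $\ol{\bB_d}$. The predual $\M_{d*}$ is separable, and on bounded sets the weak-$*$ topology is that of pointwise convergence on $\bB_d$. Fej\'er means of the functions $\psi(z_1,\dots,z_n,0,\dots)$ show that each $\psi\in\M_d$ is a weak-$*$ limit of polynomials of norm at most $\|\psi\|$. Thus $\M_{d*}$ sits isometrically in $\A_d^*$.

For a weak-$*$ closed ideal $\J\subset\M_d$, possibly equal to $\M_d$, put $\cH_\J=(\J H^2_d)^\perp$. Let $\psi(Z)$ be the compression of $M_\psi$ to this co-invariant subspace, and let $Z_i$ be the compression of $M_{z_i}$. We use the following result from \cite{DP,AP}; see \cite[Section 2]{DRS15}.

\begin{theorem}[Davidson-Pitts, Arias-Popescu]\label{T:quotient}
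The map $\psi\mapsto\psi(Z)$ is a homomorphism, and $\|\psi(Z)\|=\|\psi+\J\|$.
\end{theorem}

We also need the corona theorem \cite{CSW}.

\begin{theorem}[Costea-Sawyer-Wick]\label{T:corona}
Let $d<\infty$. If $\psi_1,\psi_2\in\M_d$ and $|\psi_1|+|\psi_2|$ is bounded below on $\bB_d$, then $\psi_1\M_d+\psi_2\M_d=\M_d$.
\end{theorem}

\subsection{Energy and boundary values}\label{SS:energy}

Following \cite{CH}, for a finite positive measure $\mu$ on $\bS_d$ and $0\le r<1$ we set
\[
 \E_r(\mu)=\iint\re\frac1{1-r\ip{\zeta,\eta}}\,d\mu(\zeta)\,d\mu(\eta)
 =\Big\|\int k_{\sqrt r\,\eta}\,d\mu(\eta)\Big\|_{H^2_d}^2 .
\]
The integrand is positive, so $\E_r(\mu)$ increases with $\mu$. It also increases with $r$, because $\iint\ip{\zeta,\eta}^n\,d\mu\,d\mu\ge0$ for all $n$. The \emph{energy} of $\mu$ is $\E(\mu)=\sup_r\E_r(\mu)$. Measures of finite energy are positive by convention. They have no atoms. Arc length on the circle $\{e^{it}e_1\}$ is an example.

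Suppose that $\E(\mu)<\infty$. The vectors $\int k_{\sqrt r\,\eta}\,d\mu(\eta)$ converge weakly to some $g_\mu\in H^2_d$, and $\int q\,d\mu=\ip{q,g_\mu}$ for every polynomial $q$. So integration against $\mu$ belongs to $\M_{d*}$. The same holds for $h\mu$ when $h$ is bounded, by linearity and monotonicity of the energy, and then for $h\in L^1(\mu)$ by approximation. The adjoint of $h\mapsto h\mu$ is a weak-$*$ continuous contraction
\[
 \M_d\to L^\infty(\mu),\qquad \psi\mapsto\wt\psi,
\]
which is the restriction map on $\A_d$. It is multiplicative by weak-$*$ density of $\A_d$, and $\int\wt\psi\,d\mu=\ip{\psi,g_\mu}$.

We say that $\psi=f$ \emph{quasi-everywhere} on a Borel set $E\subset\bS_d$ if $\wt\psi=f$ almost everywhere for every finite energy measure concentrated on $E$. This property is stable under countable unions. For $d<\infty$ it has a pointwise meaning, by \cite[Theorem 1.1]{CH}.

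\begin{theorem}[Chalmoukis-Hartz]\label{T:CH}
Let $d<\infty$. Each function in $H^2_d$ has a Kor\'anyi limit, and hence a non-tangential limit, outside a set which is null for every measure of finite energy.
\end{theorem}

For $\psi\in\M_d$ this limit equals $\wt\psi$ almost everywhere, since $\psi(r\,\cdot)\to\psi$ in the weak-$*$ topology.

A Borel set is \emph{totally null} if it is null for every finite energy measure. A complex measure is \emph{totally singular} if it is singular to every finite energy measure, and $\TS(E)$ is the space of such measures concentrated on $E$. We will see after Theorem \ref{T:dual} that these notions agree with those of \cite{CD16}.

Every complex measure on $\bS_d$ splits as
\begin{equation}\label{E:split}
 \mu=\mu_a+\mu_s,\qquad \|\mu\|=\|\mu_a\|+\|\mu_s\|,
\end{equation}
where $\mu_a$ is absolutely continuous with respect to a finite energy measure and $\mu_s$ is totally singular. Indeed, $\E^{1/2}$ is countably subadditive. Hence the class of Borel sets on which $\mu$ is absolutely continuous with respect to some finite energy measure is closed under countable unions. Let $\mu_a$ be the restriction of $\mu$ to a set in this class of maximal $|\mu|$-measure.

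\section{The dual space of $\A_d$}\label{S:dual}

For $d<\infty$, the theorem of this section is obtained by combining \cite{CD16} with \cite[Theorem 1.4]{CH}. We give a proof for all $d$, which relies on dilation theory as does the one in \cite{DH}. Its two lemmas will be useful later. The first adapts the classical construction of peak functions from functions of positive real part.

If $A$ is a contraction and $0\le r<1$, then $\re(I-rA)^{-1}\ge\frac12I$. So for a positive measure $\mu$ on $\bS_d$,
\begin{equation}\label{E:accretive}
 F_r(z)=\int\frac{d\mu(\eta)}{1-r\ip{z,\eta}}\quad\text{satisfies}\quad F_r\in\A_d,\quad \re M_{F_r}\ge\tfrac12\|\mu\|\,I .
\end{equation}

\begin{lemma}\label{L:peak}
Let $E\subset\bS_d$ be compact and let $\mu\in\TS(E)$ be positive. There is a bounded sequence $\{u_n\}_n\subset\A_d$ which converges to $0$ pointwise on $\ol{\bB_d}\setminus E$ and to $1$ in $\mu$-measure.
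\end{lemma}

\begin{proof}
We claim that $\mu\{\re F_r\le C\}\to0$ as $r\to1$, for each $C$. Otherwise there are $r_n\to1$ and $\delta>0$ such that $E_n=\{\re F_{r_n}\le C\}$ has measure at least $\delta$. For $r\le r_n$,
\[
 \E_r(1_{E_n}\mu)\le\E_{r_n}(1_{E_n}\mu)\le\int_{E_n}\re F_{r_n}\,d\mu\le C\|\mu\|.
\]
Let $h$ be a weak cluster point of $\{1_{E_n}\}_n$ in $L^2(\mu)$. Then $0\le h\le 1$ and $\int h\,d\mu\ge\delta$. Weak lower semicontinuity of the positive quadratic forms $\E_r$ gives $\E(h\mu)\le C\|\mu\|$. This contradicts the total singularity of $\mu$.

Choose $r_n$ with $\mu\{\re F_{r_n}\le n^2\}<1/n$, and put $G_n=1+F_{r_n}/n$. Since $\re M_{G_n}\ge I$, we have $\|1-cG_n\|<1$ for small $c>0$. So $G_n$ is invertible in $\A_d$, and $\|G_n^{-1}\|\le1$. Let $u_n=1-G_n^{-1}$. Then $|1-u_n|\le1/n$ off a set of measure less than $1/n$. If $z\in\ol{\bB_d}\setminus E$, then $|1-r\ip{z,\eta}|$ is bounded below for $(r,\eta)\in[0,1]\times E$. Hence $F_{r_n}(z)$ is bounded and $u_n(z)\to0$.
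\end{proof}

\begin{lemma}\label{L:eigen}
Let $U_1,U_2,\dots$ be $d$ commuting operators on a Hilbert space $H\ne0$ with $\sum_iU_iU_i^*=I$ strongly. Let $B$ commute with each $U_i$. Then there are a unital $*$-representation $\rho$ of $B(H)$, a point $\lambda\in\ol{\bB_d}$ and unit vectors $x_n$ such that
\[
 \|\rho(B)^*x_n\|=\|B\| \quad\text{and}\quad \lim_{n\to\infty}\|\rho(q(U)-q(\lambda))^*x_n\|=0
\]
for every polynomial $q$. If the series converges in norm, then $\lambda\in\bS_d$.
\end{lemma}

\begin{proof}
The positive operator $D=\|B\|^2I-BB^*$ satisfies $\sum_iU_iDU_i^*=D$, so $U_iDU_i^*\le D$. Since $D$ is not invertible, some state annihilates it. In the associated representation $\rho$, the space $N=\ker\rho(D)$ is non-zero. The inequality shows that $N$ is invariant for each $\rho(U_i)^*$.

A finite commuting tuple has a joint approximate eigenvalue \cite{Bunce}. With a diagonal argument if $d=\infty$, we obtain scalars $\lambda_i$ and unit vectors $x_n\in N$ with $\rho(U_i-\lambda_i)^*x_n\to0$ for all $i$. This gives the displayed relations. The assertions about $|\lambda|$ follow from
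\[
 \sum_{i\le m}|\lambda_i|^2=\lim_{n\to\infty}\Big\langle\rho\Big(\sum_{i\le m}U_iU_i^*\Big)x_n,x_n\Big\rangle . \qedhere
\]
\end{proof}

Taking $B=q(U)$ shows that $\|q(U)\|\le\|q\|_{\ol{\bB_d}}$ for every polynomial $q$.

\begin{theorem}\label{T:dual}
Each $\Lambda\in\A_d^*$ can be written uniquely as $\Lambda=\Psi+\mu$ with $\Psi\in\M_{d*}$ and $\mu\in\TS(\bS_d)$. Moreover, $\|\Lambda\|=\|\Psi\|+\|\mu\|$.
\end{theorem}

\begin{proof}
Extend $\Lambda$ to $B(H^2_d)$ with the same norm, and write it as $\ip{\pi(\cdot)x,y}$, where $\pi$ is a unital $*$-representation on a space $H$ and $\|x\|\|y\|=\|\Lambda\|$. The operators $T_i=\pi(M_{z_i})$ form a commuting row contraction. We apply the Poisson transform \cite{Arv,Pop}. Put $\Phi(X)=\sum_iT_iXT_i^*$ and $\Delta=(I-\Phi(I))^{1/2}$, and let $Q$ be the strong limit of $\Phi^n(I)$. Define $\Gamma:H\to H^2_d\otimes H$ by
\[
 \Gamma v=\sum_\alpha\frac{|\alpha|!}{\alpha!}\,z^\alpha\otimes\Delta T^{*\alpha}v .
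\]
Then $\Gamma^*\Gamma=\sum_n\Phi^n(\Delta^2)=I-Q$ and $\Gamma T_i^*=(M_{z_i}^*\otimes I)\Gamma$. Since $\Phi(Q)=Q$, the formula $U_i^*Q^{1/2}=Q^{1/2}T_i^*$ defines commuting operators on the closed range of $Q^{1/2}$ with $\sum_iU_iU_i^*=I$. For a polynomial $q$ we get
\[
 \Lambda(q)=\ip{(M_q\otimes I)\Gamma x,\Gamma y}+\ip{q(U)Q^{1/2}x,Q^{1/2}y}.
\]
The first term defines $\Psi_0\in\M_{d*}$ of norm at most $\|\Gamma x\|\|\Gamma y\|$. By the remark preceding the theorem, the second is given by a measure $\nu$ on $\ol{\bB_d}$ of norm at most $\|Q^{1/2}x\|\|Q^{1/2}y\|$. The Cauchy-Schwarz inequality yields $\|\Psi_0\|+\|\nu\|\le\|\Lambda\|$.

The restriction of $\nu$ to $\bB_d$ defines an element of $\M_{d*}$, by dominated convergence and the Krein-Smulyan theorem. Split the restriction of $\nu$ to $\bS_d$ as in \eqref{E:split}. The absolutely continuous part also lies in $\M_{d*}$. Adding both pieces to $\Psi_0$ gives $\Lambda=\Psi+\mu$ with $\|\Psi\|+\|\mu\|\le\|\Lambda\|$. The reverse inequality is trivial.

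For uniqueness, suppose that $\Psi+\mu=0$, and let $E\subset\bS_d$ be compact. Apply Lemma \ref{L:peak} to the restriction of $|\mu|$ to $E$. Then $\Psi(u_n)\to0$ and $\int u_n\,d\mu\to\mu(E)$. So $\mu(E)=0$, and $\mu=0$ by regularity.
\end{proof}

By uniqueness, a measure defines an element of $\M_{d*}$, that is, it is $\A_d$--Henkin, exactly when $\mu_s=0$. So our totally null sets and totally singular measures are the usual ones.

\section{Localization at the boundary}\label{S:local}

Fix a weak-$*$ closed ideal $\J\subset\M_d$. For $\zeta\in\bS_d$, let $\J_\zeta$ be the norm closure of $\J+(1-\ip{z,\zeta})\M_d$. Put
\[
 \|\psi\|_\zeta=\dist(\psi,\J_\zeta),\qquad p_\zeta(z)=\tfrac12(1+\ip{z,\zeta}),
\]
and let $\Sigma(\J)=\{\zeta\in\bS_d:\J_\zeta\ne\M_d\}$. Thus $\zeta\notin\Sigma(\J)$ exactly when $1-\ip{z,\zeta}$ is invertible modulo $\J$. In particular $\Sigma(\J)$ is closed. Part (iii) below is the boundary case of a spectral formula of Clou\^atre and Timko \cite{CT}; see also \cite{DEHS}.

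\begin{lemma}\label{L:local}
Let $\zeta\in\bS_d$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\|\psi\|_\zeta=\lim_n\|p_\zeta^n\psi+\J\|$ for every $\psi\in\M_d$.
\item $\phi-\phi(\zeta)\in\J_\zeta$ for every $\phi\in\A_d$. Hence functions in $\J\cap\A_d$ vanish on $\Sigma(\J)$.
\item If $d<\infty$, then $\zeta\in\Sigma(\J)$ if and only if $\liminf_{z\to\zeta}|\psi(z)|=0$ for every $\psi\in\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=M_{\ip{z,\zeta}}$ and $P_n=M_{p_\zeta^n}$. By von Neumann's inequality, $\|P_n(I-A)\|\to0$. So the decreasing sequence in (i) has limit at most $\|\psi\|_\zeta$. The limit is at least $\|\psi\|_\zeta$ because $\psi-p_\zeta^n\psi\in\J_\zeta$.

For (ii), let $\eta\perp\zeta$ be a unit vector and $C=M_{\ip{z,\eta}}$. Then
\[
 CC^*\le I-AA^*=(I-A)+A(I-A)^*,
\]
so that $\|P_nC\|^2\le2\|P_n(I-A)\|\to0$. By (i), $\ip{z,\eta}\in\J_\zeta$. It follows that each $z_i-\zeta_i$ lies in $\J_\zeta$. This gives (ii) for polynomials, and then for their limits.

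If $\zeta\notin\Sigma(\J)$, then $\J$ contains a function $1-(1-\ip{z,\zeta})g$ with $g\in\M_d$, which tends to $1$ at $\zeta$. Conversely, if $\psi\in\J$ is bounded below near $\zeta$, apply Theorem \ref{T:corona} to $\psi$ and $1-\ip{z,\zeta}$.
\end{proof}

Write $\|\cdot\|_e$ for the essential norm. We will assume that
\begin{equation}\label{E:tail}
 \inf_m\Big\|I-\sum_{i\le m}Z_iZ_i^*\Big\|_e=0 .
\end{equation}
This is automatic for $d<\infty$, since $I-\sum_iZ_iZ_i^*$ has rank at most one. It is also automatic if $\J$ has finite codimension.

The next estimate is the key to the main theorem. Localization for multipliers on $H^2_d$ itself was developed by Fang and Xia \cite{FX}, using essential commutation with the adjoints of the coordinates. Here we make no assumption of essential normality on $Z$.

\begin{proposition}\label{P:ess}
Assume \eqref{E:tail}. Then for every $\psi\in\M_d$,
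\[
 \|\psi(Z)\|_e\le\sup_{\zeta\in\Sigma(\J)}\|\psi\|_\zeta ,
\]
where the supremum over the empty set is $0$.
\end{proposition}

\begin{proof}
We may assume that $\dim\cH_\J=\infty$. Let $\pi$ be a unital $*$-representation of $B(\cH_\J)$ whose kernel is the ideal of compact operators. Put $U_i=\pi(Z_i)$ and $B=\pi(\psi(Z))$. By \eqref{E:tail}, $\sum_iU_iU_i^*=I$ in norm. Let $\rho$, $\lambda\in\bS_d$ and $x_n$ be as in Lemma \ref{L:eigen}.

For fixed $m$, the function $p_\lambda^m$ is a norm limit of polynomials and takes the value $1$ at $\lambda$. Hence $\rho\pi(p_\lambda^m(Z))^*x_n-x_n\to0$, and
\[
 \|p_\lambda^m\psi+\J\|\ge\lim_{n\to\infty}\|\rho(B)^*\rho\pi(p_\lambda^m(Z))^*x_n\|=\|B\|=\|\psi(Z)\|_e .
\]
By Lemma \ref{L:local}, $\|\psi\|_\lambda\ge\|\psi(Z)\|_e$. Finally, $\|\psi\|_\lambda=0$ unless $\lambda\in\Sigma(\J)$.
\end{proof}

\section{Peak interpolation modulo an ideal}\label{S:main}

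\begin{defn}\label{D:adm}
Let $\J\subset\M_d$ be a weak-$*$ closed ideal and let $K\subset\bS_d$ be compact. The pair $(\J,K)$ is \emph{admissible} if
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\Sigma(\J)\subset K$,
\item every function in $\J$ vanishes quasi-everywhere on $K$, and
\item condition \eqref{E:tail} holds, in case $d=\infty$.
\end{enumerate}
\end{defn}

Adjoining a compact totally null set to $K$ preserves admissibility. Fix an admissible pair, and consider the closed subspace
\[
 \B=\{(\psi+\J,f):\psi-f(\zeta)\in\J_\zeta\text{ for all }\zeta\in K\}
\]
of $(\M_d/\J)\oplus_\infty\rC(K)$. The defining condition is vacuous at points outside $\Sigma(\J)$. By Lemma \ref{L:local}, there is a contraction
\[
 R:\A_d\to\B,\qquad R\phi=(\phi+\J,\phi|_K).
\]
Its kernel is $\I=\J\cap\I(K)$.

\begin{lemma}\label{L:qe}
If $(\psi+\J,f)\in\B$, then $\psi=f$ quasi-everywhere on $K$.
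\end{lemma}

\begin{proof}
Let $\mu$ be a finite energy measure on $K$. Given $\zeta\in K$ and $\ep>0$, write
\[
 \psi-f(\zeta)=g_0+(1-\ip{z,\zeta})g_1+g_2
\]
with $g_0\in\J$, $g_1\in\M_d$ and $\|g_2\|<\ep$. By (b), $\wt{g_0}=0$. Therefore $|\wt\psi-f|\le2\ep$ almost everywhere on a neighbourhood of $\zeta$. By compactness this holds almost everywhere on $K$, and $\ep$ is arbitrary.
\end{proof}

Let $\J_\perp$ denote the annihilator of $\J$ in $\M_{d*}$.

\begin{proposition}\label{P:quotient}
The map $R$ sends the open unit ball of $\A_d$ onto that of $\B$. Moreover, $\I^\perp=\J_\perp\oplus_1\TS(K)$.
\end{proposition}

\begin{proof}
Let $\Lambda\in\B^*$. By Theorem \ref{T:quotient}, we may regard $\B$ as a subspace of $B(\cH_\J)\oplus_\infty\rC(K)$. Extend $\Lambda$ to this space. Its first component is the sum of a weak-$*$ continuous functional $\Lambda_0$ and a functional $\Lambda_1$ which annihilates the compact operators. The functional $\Psi_0(\psi)=\Lambda_0(\psi(Z))$ lies in $\J_\perp$.

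For $(\psi+\J,f)\in\B$ and $\zeta\in\Sigma(\J)\subset K$, we have $\|\psi\|_\zeta\le|f(\zeta)|$. So Proposition \ref{P:ess} gives
\[
 |\Lambda_1(\psi(Z))|\le\|\Lambda_1\|\,\|f\|_K .
\]
Thus on $\B$, the functional $\Lambda_1$ depends only on $f$, and is given by a measure on $K$. Altogether, there is a measure $\mu$ on $K$ with
\[
 \Lambda(\psi+\J,f)=\Psi_0(\psi)+\int f\,d\mu\qquad\text{on }\B .
\]

Split $\mu=\mu_a+\mu_s$ as in \eqref{E:split}. By Lemma \ref{L:qe}, $\int f\,d\mu_a=\int\wt\psi\,d\mu_a$. As a function of $\psi$, the right side belongs to $\J_\perp$ by (b). Adding it to $\Psi_0$, we obtain $\Psi\in\J_\perp$ such that
\[
 \Lambda(\psi+\J,f)=\Psi(\psi)+\int f\,d\mu_s\qquad\text{on }\B .
\]
Now $R^*\Lambda=\Psi+\mu_s$, and Theorem \ref{T:dual} yields
\[
 \|\Lambda\|\le\|\Psi\|+\|\mu_s\|=\|R^*\Lambda\| .
\]
So $R^*$ is isometric, which is equivalent to the first assertion. It follows that $\I^\perp=R^*\B^*\subset\J_\perp\oplus_1\TS(K)$. The other inclusion is clear.
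\end{proof}

To attain the optimal norm, we adapt the proof that $M$-ideals are proximinal \cite{AE}. That theory is also how the $\ep$ is removed in \cite{DH}.

\begin{lemma}\label{L:twoball}
Let $g\in\J$, and let $h$ be a bounded Borel function on $\bS_d$ vanishing on $K$. Put $a=\max\{\|g\|,\|h\|_{\bS_d}\}$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item For $\phi\in\A_d$ and $b>\max\{\|\phi-g\|,\|\phi-h\|_{\bS_d}\}$, there is $u\in\I$ with $\|u\|\le a$ and $\|\phi-u\|<b$.
\item The function $g$ is the weak-$*$ limit of a sequence in $\I$ which is bounded in norm by $\|g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using Theorem \ref{T:dual}, define $y\in\A_d^{**}$ by $y(\Psi+\mu)=\Psi(g)+\int h\,d\mu$. Then $\|y\|\le a$ and $\|\phi-y\|<b$. By Proposition \ref{P:quotient}, $y\in\I^{\perp\perp}$. Goldstine's theorem shows that $y$ is in the weak-$*$ closure of $C=\{u\in\I:\|u\|\le a\}$.

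If the convex set $\phi-C$ missed the open ball of radius $b$, then some functional of norm one would have real part at least $b$ on $\phi-C$, and hence at $\phi-y$. This is impossible, so (i) holds. For (ii), take $h=0$ and restrict to $\M_{d*}$. Sequences suffice because $\M_{d*}$ is separable.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{T:main}
Let $1\le d\le\infty$ and let $(\J,K)$ be admissible. Let $\psi\in\M_d$ and $f\in\rC(K)$. Call $\phi\in\A_d$ a solution if $\phi-\psi\in\J$ and $\phi|_K=f$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item A solution exists if and only if $\psi-f(\zeta)\in\J_\zeta$ for all $\zeta\in\Sigma(\J)$.
\item If so, the infimum of the norms of the solutions is equal to $\max\{\|\psi+\J\|,\|f\|_K\}$.
\item If in addition $\|\psi+\J\|<\|f\|_K$, then there is a solution with $\|\phi\|=\|f\|_K$ and $|\phi(z)|<\|f\|_K$ for all $z\in\ol{\bB_d}\setminus K$.
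\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) restate Proposition \ref{P:quotient}. For (iii), we may assume that $\|f\|_K=1$ and, after changing $\psi$ within its coset, that $t=\|\psi\|<1$.

Let $\phi$ be a solution with $\|\phi\|\le1+\delta$, where $0<\delta\le1$. Put
\[
 s=\frac{\delta}{1+\delta-t},\qquad g=s(\phi-\psi),\qquad h=\phi-\frac{\phi}{\max\{1,|\phi|\}}\ \text{ on }\bS_d .
\]
Then $g\in\J$ and $h|_K=0$, and both $\|g\|$ and $\|h\|_{\bS_d}$ are at most $3\delta/(1-t)$. Also $\|\phi-h\|_{\bS_d}\le1$ and
\[
 \|\phi-g\|\le(1-s)(1+\delta)+st=1 .
\]
Lemma \ref{L:twoball} provides a solution $\phi'$ with $\|\phi'\|\le1+\delta/2$ and $\|\phi-\phi'\|\le3\delta/(1-t)$. Iteration gives a Cauchy sequence, whose limit is a solution of norm $1$.

For $\zeta\in\bS_d\setminus K$, apply this to the admissible pair $(\J,K\cup\{\zeta\})$, extending $f$ by $0$ at $\zeta$. We get a solution of norm $1$ which vanishes at $\zeta$. By the Lindel\"of property, there are solutions $\phi_1,\phi_2,\dots$ of norm $1$ such that the open sets $\{|\phi_n|<1\}$ cover $\bS_d\setminus K$. Then $\phi=\sum_n2^{-n}\phi_n$ is a solution of norm $1$ with $|\phi|<1$ on $\bS_d\setminus K$.

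If $|\phi|=1$ at some point of $\bB_d$, then $\phi$ is a unimodular constant. For $\J\ne\M_d$, this contradicts $\|\phi+\J\|\le t$. For $\J=\M_d$, the set $K$ is totally null by (b). So $K\ne\bS_d$, and we again have a contradiction.
\end{proof}

The strict inequality in (iii) is needed. Suppose that $\|\psi+\J\|>\|f\|_{\Sigma(\J)}$ and that a solution exists. By Proposition \ref{P:ess}, $\psi(Z)$ attains its norm at some unit vector $\xi$. Every $\phi\in\psi+\J$ of minimal norm then satisfies $\phi\xi=\psi(Z)\xi$, and so is unique. This is Sarason's familiar argument. In this situation, the norm $\|\psi+\J\|$ is attained for at most one choice of $f$.

The case $\J=\M_d$ deserves to be recorded.

\begin{corollary}\label{C:peak}
Let $1\le d\le\infty$ and let $K\subset\bS_d$ be compact and totally null. Every non-zero $f\in\rC(K)$ has an extension $\phi\in\A_d$ with $\|\phi\|=\|f\|_K$ and $|\phi|<\|f\|_K$ on $\ol{\bB_d}\setminus K$.
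\end{corollary}

For the next application, let $n<\infty$ and let $\cH$ be the complete Pick space on $\bB_n$ with kernel
\[
 \sum_{j\ge0}a_j\ip{z,w}^j=\frac1{1-\sum_{j\ge1}b_j\ip{z,w}^j},\qquad b_j\ge0,\quad b_1>0,\quad\sum_jb_j\le1 .
\]
Let $A(\cH)$ be the closure of the polynomials in $\Mult(\cH)$. A set is $\Mult(\cH)$-totally null if it is null for each measure whose integration functional extends weak-$*$ continuously to $\Mult(\cH)$. The following was proved in \cite{DH} under the assumption that $a_j/a_{j+1}\to1$.

\begin{corollary}\label{C:pick}
Let $E\subset\bS_n$ be compact and $\Mult(\cH)$-totally null. Every non-zero $f\in\rC(E)$ has an extension $\phi\in A(\cH)$ with $\|\phi\|_{\Mult(\cH)}=\|f\|_E$ and $|\phi|<\|f\|_E$ on $\ol{\bB_n}\setminus E$.
\end{corollary}

\begin{proof}
The square of the norm of integration against a positive measure $\mu$, as a functional on the polynomials in $\cH$, is $\sum_ja_j\iint\ip{\zeta,\eta}^j\,d\mu\,d\mu$. By hypothesis, this is infinite for every non-zero $\mu$ on $E$. Point masses then show that $\sum_j a_j=\infty$, so $\sum_jb_j=1$.

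The map $b(z)=\big((b_{|\alpha|}|\alpha|!/\alpha!)^{1/2}z^\alpha\big)_{\alpha\ne0}$ is a norm continuous injection of $\ol{\bB_n}$ into $\ol{\bB_\infty}$ which sends sphere into sphere and open ball into open ball. The kernel of $\cH$ is $(1-\ip{b(z),b(w)})^{-1}$. So composition with $b$ is a contraction of $\A_\infty$ into $A(\cH)$. By monotone convergence, the series above equals $\E(b_*\mu)$. Hence $b(E)$ is totally null. Apply Corollary \ref{C:peak} to $f\circ b^{-1}$, and compose with $b$.
\end{proof}

\section{Closed ideals and zero sets}\label{S:ideals}

In this section $d<\infty$. We now show that Theorem \ref{T:main} describes every quotient of $\A_d$ by a closed ideal.

\begin{theorem}\label{T:ideals}
The map $(\J,K)\mapsto\J\cap\I(K)$ is a bijection from the admissible pairs onto the closed ideals of $\A_d$. Its inverse sends an ideal to its weak-$*$ closure in $\M_d$ and its common zero set on $\bS_d$.
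\end{theorem}

\begin{proof}
Let $(\J,K)$ be admissible and put $\I=\J\cap\I(K)$. By Lemma \ref{L:twoball}, $\I$ is weak-$*$ dense in $\J$. For $\zeta\in\bS_d\setminus K$, apply Theorem \ref{T:main} to $(\J,K\cup\{\zeta\})$ with $\psi=0$ and $f=1_{\{\zeta\}}$. This gives a function in $\I$ which does not vanish at $\zeta$.

Conversely, let $\I$ be a closed ideal, with weak-$*$ closure $\J$ and boundary zero set $K$. Then $\I=\J\cap\I(K)$ by \cite[Theorem 4.1]{CD18}. Lemma \ref{L:local}(ii) gives $\Sigma(\J)\subset K$. Condition (b) follows from the weak-$*$ continuity of $\psi\mapsto\wt\psi$.
\end{proof}

The following consequence is immediate. The case $\J=\M_d$ is in \cite{CD18}.

\begin{corollary}\label{C:dense}
Let $\J\subset\M_d$ be a weak-$*$ closed ideal and let $K\subset\bS_d$ be closed, possibly empty. Then $\J\cap\I(K)$ is weak-$*$ dense in $\J$ if and only if every function in $\J$ vanishes quasi-everywhere on $K\cup\Sigma(\J)$.
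\end{corollary}

For a closed set $X\subset\ol{\bB_d}$, let $\J_X$ be the weak-$*$ closed ideal of multipliers which vanish on $X\cap\bB_d$ and quasi-everywhere on $X\cap\bS_d$. Zero sets of $\A_d$ can be recognized from these possibly discontinuous functions.

\begin{corollary}
A closed set $X\subset\ol{\bB_d}$ is the common zero set of a family of functions in $\A_d$ if and only if for each $w\in\ol{\bB_d}\setminus X$ there is $\psi\in\J_X$ with $\liminf_{z\to w}|\psi(z)|>0$.
\end{corollary}

\begin{proof}
Necessity is clear. If the condition holds, then $(\J_X,X\cap\bS_d)$ is admissible by Lemma \ref{L:local}(iii). The associated ideal has boundary zero set $X\cap\bS_d$. By weak-$*$ density, it has the same zeros in $\bB_d$ as $\J_X$.
\end{proof}

\section{Algebraic varieties}\label{S:algebraic}

We continue to assume that $d<\infty$. For $V\subset\bB_d$, let $\J_V$ be the ideal of multipliers vanishing on $V$, and put $\I_V=\J_V\cap\A_d$. Identify $\M_V=\M_d/\J_V$ with an algebra of functions on $V$. By the Pick property, $\|F\|_{\M_V}$ is the least $C$ for which
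\[
 \frac{C^2-F(z)\ol{F(w)}}{1-\ip{z,w}}
\]
is a positive semidefinite kernel on $V$. Let $\A_V$ be the closure of the polynomials in $\M_V$. Its elements extend continuously to $\ol V$.

Now let $W\subset\bC^d$ be the common zero set of finitely many polynomials, and let $V=W\cap\bB_d$. Our goal is to prove that $(\J_V,\ol V\cap\bS_d)$ is admissible. There are two obstacles. The variety $V$ may approach the sphere tangentially. Also, $W$ may touch the sphere from outside, along a set which need not be totally null; the set used in \cite{Hartz} lies on such a variety.

We use standard facts on semialgebraic sets \cite[Chapter 2]{BCR}. Such a set is a finite union of connected semialgebraic real-analytic manifolds, which we call strata. Its dimension equals that of its real Zariski closure. Semialgebraic functions are continuous off a set of lower dimension, and a semialgebraic family of non-empty sets has a semialgebraic selection. Finally, we use the \L ojasiewicz inequality: if $f,g$ are continuous and semialgebraic on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|^N\le C|f|$ for some $N$ and $C$.

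A submanifold $N\subset\bS_d$ is \emph{complex tangential} if $\ip{v,\zeta}=0$ for all $\zeta\in N$ and $v\in T_\zeta N$.

\begin{lemma}\label{L:strata}
Let $N\subset W\cap\bS_d$ be a real-analytic submanifold.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item If $\ip{v,\zeta}\ne0$ for some $v\in T_\zeta N$, then $\zeta$ is a non-tangential limit of points of $V$.
\item If $N$ is complex tangential, then $\dim_\bR N\le\dim_\bC W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $\ip{v,\zeta}=i$. Take a real-analytic curve $\gamma$ in $N$ with $\gamma(0)=\zeta$ and $\gamma'(0)=v$. Its holomorphic extension takes values in $W$. As $t\to0^+$, we have $|\gamma(it)|^2=1-2t+O(t^2)$ and $|\gamma(it)-\zeta|=O(t)$.

For (ii), let $\gamma$ be a real-analytic local parametrization of $N$. Differentiating $\ip{\partial_i\gamma,\gamma}=0$ shows that $\ip{\partial_i\gamma,\partial_j\gamma}=-\ip{\partial_j\partial_i\gamma,\gamma}$ is symmetric in $i,j$, and hence real. So the vectors $\partial_i\gamma$ are linearly independent over $\bC$, and $\gamma$ extends to a holomorphic immersion with values in $W$.
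\end{proof}

The first obstacle is handled by pushing measures from the sphere into $V$ while keeping their energy bounded.

\begin{proposition}\label{P:vanish}
Every $\psi\in\J_V$ vanishes quasi-everywhere on $\ol V\cap\bS_d$.
\end{proposition}

\begin{proof}
We prove this for all semialgebraic subsets of $\ol V\cap\bS_d$, by induction on the dimension $k$. Finite sets are totally null. For the inductive step, it is enough to treat a stratum $N$ of dimension $k\ge1$. On the open subset of $N$ where Lemma \ref{L:strata}(i) applies, the conclusion follows from Theorem \ref{T:CH}. The rest of $N$ is the union of a complex tangential open subset and a set of lower dimension. So we may assume that $N$ is complex tangential.

Passing to a countable cover by small open pieces, we may also assume two things. First, some orthogonal real-linear projection $\pi$ is bi-Lipschitz from $N$ onto an open subset of $\bR^k$. Second,
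\[
 |1-\ip{x,y}|=|\ip{y-x,y}|\le C|x-y|^2\qquad (x,y\in N),
\]
which is possible because $x-y$ is within $O(|x-y|^2)$ of $T_yN$. Since $\re(1-\ip{x,y})=|x-y|^2/2$, the real part of $(1-\ip{x,y})^{-1}$ is at least a constant multiple of $|x-y|^{-2}$. By Fatou's lemma, each finite energy measure $\mu$ on $N$ satisfies
\begin{equation}\label{E:riesz}
 \iint|x-y|^{-2}\,d\mu(x)\,d\mu(y)<\infty .
\end{equation}

Consider the semialgebraic function
\[
 \delta(x)=\min\{1,\dist(x,V\cap\pi^{-1}(\pi x))\},\qquad x\in N .
\]
We claim that $\{\delta>0\}$ has dimension less than $k$. Otherwise $\delta\ge c>0$ on a non-empty open set $O\subset N$. Take $x\in O$ and $v_j\in V$ with $v_j\to x$. For large $j$ we have $\pi v_j=\pi x_j$, where $x_j\in O$ and $x_j\to x$. Then $\delta(x_j)\to0$, a contradiction.

It remains to consider a finite energy measure $\mu$ on $N_1=\{\delta=0\}$. For $\ep>0$, choose a semialgebraic, hence Borel, map $s_\ep:N_1\to V$ with $\pi s_\ep(x)=\pi x$ and $|s_\ep(x)-x|<\ep$. Let $\mu_\ep$ be the image of $\mu$ under $s_\ep$. We have
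\[
 |1-\ip{s_\ep(x),s_\ep(y)}|\ge\tfrac12|s_\ep(x)-s_\ep(y)|^2\ge\tfrac12|\pi x-\pi y|^2\ge c\,|x-y|^2 .
\]
By \eqref{E:riesz}, $\iint|k_w(z)|\,d\mu_\ep\,d\mu_\ep\le C^2$ with $C$ independent of $\ep$. Therefore $|\int g\,d\mu_\ep|\le C\|g\|_{H^2_d}$ for every bounded $g\in H^2_d$. To see this, first restrict $\mu_\ep$ to a compact subset of $\bB_d$ and use the reproducing property.

Since $\psi$ vanishes on $V$, for each polynomial $q$ we find
\[
 \Big|\int q\,d\mu\Big|=\lim_{\ep\to0}\Big|\int(q-\psi)\,d\mu_\ep\Big|\le C\|q-\psi\|_{H^2_d}.
\]
Letting $q\to\psi$ in $H^2_d$ gives $\int\wt\psi\,d\mu=\ip{\psi,g_\mu}=0$. The same applies to every restriction of $\mu$, so $\wt\psi=0$ almost everywhere.
\end{proof}

For the second obstacle, let $A^m$ be the algebra of holomorphic functions on $\bB_d$ whose derivatives of order at most $m$ extend continuously to $\ol{\bB_d}$. Fix $m=d+1$. Then $A^m\subset\A_d$. Indeed, the homogeneous components of $\phi\in A^m$ satisfy $\|\phi_n\|_{\bS_d}=O(n^{-m})$, and
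\[
 \|\phi_n\|=\|\phi_n\|_{H^2_d}\le\tbinom{n+d-1}{n}^{1/2}\|\phi_n\|_{\bS_d},
\]
so that $\sum_n\|\phi_n\|<\infty$.

\begin{proposition}\label{P:separate}
Let $B$ be an open ball centred at $\zeta\in\bS_d$ with $W\cap B\cap\bB_d=\emptyset$. There is $\phi\in A^m$ which vanishes on $(W\cap\ol{\bB_d})\setminus B$ and satisfies $\phi(\zeta)\ne0$.
\end{proposition}

\begin{proof}
If $\zeta\notin W$, a polynomial will do. This covers the case $W=\emptyset$, of dimension $-1$. We assume that $\zeta\in W$ and use induction on $\dim W$.

By Lemma \ref{L:strata}, the strata of $S=W\cap\bS_d\cap B$ are complex tangential, and $\dim_\bR S\le\dim_\bC W$. Choose $r>0$, smaller than the radius of $B$, so that $h(z)=|z-\zeta|^2-r^2$ does not vanish identically on any stratum. Then $S'=S\cap\{h=0\}$ has real dimension less than $\dim_\bC W$.

Let $W'\subset W$ be the complex Zariski closure of $S'$. The complexification in $\bC^{2d}$ of the real Zariski closure of $S'$ has complex dimension $\dim_\bR S'$, and its image under $(x,y)\mapsto x+iy$ contains $S'$. Hence $\dim W'<\dim W$. Applying the inductive hypothesis to $W'$ and the ball $\{h<0\}$, we obtain
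\[
 g\in A^m,\qquad g|_{S'}=0,\qquad g(\zeta)\ne0 .
\]

Next we enlarge the unit ball slightly, except at $S'$. Let $q=(q_1,\dots,q_l)$ be polynomials defining $W$, and put
\[
 \theta=|q|^2+h^2,\qquad \varrho=1-|z|^2+\ep\theta,\qquad \Omega=\{|z|<2:\varrho(z)>0\}.
\]
For small $\ep>0$, the function $\varrho$ is concave on $\{|z|\le2\}$ and negative where $|z|=2$. So $\Omega$ is convex. On $\ol{\bB_d}$ we have $\varrho\ge0$, with equality exactly on $S'$. Moreover $\theta>0$ on $\Omega$, because a zero of $\theta$ in $\Omega$ would lie in $W\cap B\cap\bB_d$. The function $g$ is Lipschitz, so $|g|\le C\dist(\cdot,S')$ if $S'\neq\emptyset$. The \L ojasiewicz inequality thus gives $N$ and $C$ with
\begin{equation}\label{E:loj}
 \varrho^N\le C\theta\ \text{ on }\Omega\qquad\text{and}\qquad |g|^N\le C\varrho\ \text{ on }\ol{\bB_d}.
\end{equation}

Take a smooth function $\chi_0$ on $\bR$ which equals $1$ on $(-\infty,-\frac12]$ and $0$ on $[\frac12,\infty)$, and set $\chi=\chi_0(h/\sqrt\theta)$ on $\Omega$. Then $\chi=1$ near $W\cap\Omega\cap\{h<0\}$, and $\chi=0$ near $W\cap\Omega\cap\{h>0\}$. Where $\bar\partial\chi\ne0$, we have $|q|^2\ge3\theta/4$ and $|\bar\partial\chi|\le C/\theta$. By \eqref{E:loj}, for large $L$,
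\[
 \int_\Omega|\bar\partial\chi|^2\,|q|^{-2d}\varrho^L<\infty .
\]
The weight $d\log|q|^2-L\log\varrho$ is plurisubharmonic, and $\Omega$ is bounded and pseudoconvex. H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} therefore provides $u$ with
\[
 \bar\partial u=\bar\partial\chi\qquad\text{and}\qquad\int_\Omega|u|^2\,|q|^{-2d}\varrho^L<\infty .
\]
Near a point of $W\cap\Omega$, the function $u$ is holomorphic and $|q|^{-2d}$ is not integrable. So $u=0$ on $W\cap\Omega$. Thus $\phi_0=\chi-u$ is holomorphic on $\Omega$, equals $1$ at $\zeta$, and vanishes on $(W\cap\ol{\bB_d})\setminus B$.

We have $\int_\Omega|\phi_0|^2\varrho^L<\infty$. Cauchy estimates on balls of radius comparable to $\varrho(z)$ show that the derivatives of $\phi_0$ of order at most $m$ are $O(\varrho^{-L'})$ for some $L'$. Put $\phi=g^M\phi_0$. On $\ol{\bB_d}\setminus S'$, its derivatives of order at most $m$ are continuous and $O(|g|^{M-m}\varrho^{-L'})$. For large $M$ this is $O(\varrho)$ by \eqref{E:loj}, so they extend continuously by $0$ to $S'$. Hence $\phi\in A^m$, and $\phi$ has the required properties.
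\end{proof}

\begin{theorem}\label{T:algebraic}
Let $W\subset\bC^d$ be any algebraic set and let $V=W\cap\bB_d$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item Every $\psi\in\J_V$ is the pointwise limit on $\bB_d$ of a sequence in $\I_V$ which is bounded in norm by $\|\psi\|$.
\item Let $E\subset\bS_d$ be compact and totally null. Let $F$ be continuous on $\ol V\cup E$ with $F|_V\in\A_V$. For each $\ep>0$, $F$ has an extension $\phi\in\A_d$ with
\[
 \|\phi\|\le(1+\ep)\max\{\|F\|_{\M_V},\|F\|_E\}.
\]
In particular, restriction identifies $\A_d/\I_V$ isometrically with $\A_V$.
\item If $\|F\|_{\M_V}<\|F\|_E$ in \textup{(ii)}, then we can arrange that $\|\phi\|=\|F\|_E$ and $|\phi|<\|F\|_E$ on $\ol{\bB_d}\setminus E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{P:separate} and Lemma \ref{L:local}(ii) give $\Sigma(\J_V)\subset\ol V$. By Proposition \ref{P:vanish}, the pair $(\J_V,K)$ is admissible for $K=(\ol V\cap\bS_d)\cup E$. Part (i) follows from Lemma \ref{L:twoball}.

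Choose $\psi\in\M_d$ extending $F|_V$, and polynomials $q_n\to F$ in $\M_V$. Since $\|\cdot\|_{\M_V}$ dominates the supremum norm, $q_n\to F$ uniformly on $\ol V$. For $\zeta\in\Sigma(\J_V)$, Lemma \ref{L:local}(ii) yields
\[
 \|\psi-F(\zeta)\|_\zeta\le\|F-q_n\|_{\M_V}+|q_n(\zeta)-F(\zeta)|\to0 .
\]
Now apply Theorem \ref{T:main} with $f=F|_K$, noting that $|F|\le\|F\|_{\M_V}$ on $\ol V$.
\end{proof}

It is also asked in \cite[Section 7.7]{SS} whether the polynomials vanishing on $V$ are norm dense in $\I_V$. They need not be. The irreducible curve $W=\{z_1=1-8z_2^3\}$ meets $\bB_2$ and contains the point $(1,0)$, which is not in $\ol V$. Every polynomial vanishing on $V$ vanishes at $(1,0)$. By Proposition \ref{P:separate}, some function in $\I_V$ does not.

\section{Examples limiting further extensions}\label{S:examples}

In the disc, the boundary spectrum of a Blaschke product is the set of limit points of its zeros. One might hope to replace $\Sigma(\J_V)$ by $\ol V\cap\bS_d$ for every $V$ which is the common zero set of a family of multipliers. This fails as soon as $d\ge2$.

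\begin{example}\label{X:sequence}
Let $2\le d<\infty$. We construct a sequence $V\subset\bB_d$ converging to $e_1$ with the following properties.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $V$ is the common zero set of $\J_V$.
\item No non-zero function in the ball algebra vanishes on $V$. In particular $\I_V=\{0\}$.
\item Some function in $\A_V$ has no extension to $\A_d$.
\end{enumerate}

For a unit vector $\eta\perp e_1$, put $w_\eta(z)=z_1^2+\ip{z,\eta}^2$ and
\[
 C_\eta=\{(\cos t)e_1+(\sin t)\eta:t\in\bR\}.
\]
If $\mu$ is normalized arc length on $C_\eta$, a power series expansion gives
\[
 F(z):=\int\frac{d\mu(\zeta)}{1-\ip{z,\zeta}}=(1-w_\eta(z))^{-1/2}.
\]
By \eqref{E:accretive}, $2F_r-1$ acts as an operator with non-negative real part, so its Cayley transform $1-1/F_r$ is a contraction. Letting $r\to1$, we see that $u_\eta=1-(1-w_\eta)^{1/2}$ is a contractive multiplier, with $u_\eta(0)=0$.

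Let $\{\eta_n\}_n$ be dense in the unit sphere of $e_1^\perp$. Put $a_n=1-2^{-n}$, $r_n=1-4^{-n}$ and
\[
 \beta_n=\frac{a_n-u_{\eta_n}}{1-a_nu_{\eta_n}},\qquad
 Y_n=\{se_1+t\eta_n\in\bB_d:s,t\in\bC,\ s^2+t^2=r_n\}.
\]
Each $\beta_n$ is a contractive multiplier vanishing on $Y_n$, and
\begin{equation}\label{E:beta}
 |1-\beta_n|=2^{-n}\,\frac{|1+u_{\eta_n}|}{|1-a_nu_{\eta_n}|}\le\frac{2^{1-n}}{1-|z|}
\end{equation}
by the Schwarz lemma. So each product $\prod_{n>N}\beta_n$ converges to a contractive multiplier which vanishes only where one of its factors does.

The curve $Y_n$ is parametrized by $(s,t)=\sqrt{r_n}(\cos\tau,\sin\tau)$ with $\tau$ in a horizontal strip. It is therefore connected, and it contains $\sqrt{r_n}\,C_{\eta_n}$. By Montel's theorem and the identity theorem, there is a finite set $V_n\subset Y_n$, within distance $1/n$ of $\sqrt{r_n}\,e_1$, with the following property: a holomorphic function on $Y_n$ which is bounded by $1$ and vanishes on $V_n$ is bounded by $1/n$ on $\sqrt{r_n}\,C_{\eta_n}$. Let $V=\bigcup_nV_n$.

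Given $z\in\bB_d\setminus V$, we have $\prod_{n>N}\beta_n(z)\ne0$ for large $N$. Multiplying this product by a polynomial which vanishes on $V_1\cup\dots\cup V_N$ but not at $z$ proves (i).

A function in the ball algebra which vanishes on $V$ must vanish on every $C_\eta$, that is, on $\{\zeta\in\bS_d:\zeta_1\in\bR\}$. By the maximum principle, it vanishes on each slice $\{z_1=x\}$ of the ball with $x$ real. So it is zero, and (ii) holds.

Near $\zeta=ie_1$, all the functions $u_\eta$ are uniformly close to $1-\sqrt2$. There the equality in \eqref{E:beta} gives $|1-\beta_n|\le2^{-n}$, so $\prod_n\beta_n\in\J_V$ is bounded below. By Lemma \ref{L:local}, $\|p_\zeta^n\|_{\M_V}\to0$, whereas $\|p_\zeta^n\|=1$. Thus the restriction map $\A_d\to\A_V$ is injective but not bounded below. By the open mapping theorem it is not onto, which is (iii).
\qed
\end{example}

Our last example shows that condition (c) in Definition \ref{D:adm} cannot be dropped.

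\begin{example}
Let $d=\infty$, $r_n=1-2^{-n}$ and $V=\{r_ne_n:n\ge1\}$. Given $\zeta\in\bS_\infty$, choose $N$ so that $\ell(z)=\sum_{n>N}\ol{\zeta_n}z_n$ has norm less than $1$. For suitable scalars $c_n$, the function $(1-\ell)^{-1}+\sum_{n\le N}c_nz_n$ is an inverse of $1-\ip{z,\zeta}$ on $V$. Hence $\Sigma(\J_V)=\emptyset$, and $(\J_V,\emptyset)$ satisfies (a) and (b). The contractive multiplier
\[
 \psi(z)=\prod_{n\text{ even}}\frac{r_n-z_n}{1-r_nz_n}
\]
vanishes at $r_ne_n$ for even $n$, and takes one and the same positive value there for odd $n$. Since $r_ne_n\to0$ weakly, no function in $\A_\infty$ agrees with $\psi$ on $V$.
\qed
\end{example}

\begin{thebibliography}{99}

\bibitem{AE} E. M. Alfsen and E. G. Effros, \emph{Structure in real Banach spaces I, II}, Ann. of Math. \textbf{96} (1972), 98--173.

\bibitem{AP} A. Arias and G. Popescu, \emph{Noncommutative interpolation and Poisson transforms}, Israel J. Math. \textbf{115} (2000), 205--234.

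\bibitem{Arv} W. Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bunce} J. Bunce, \emph{The joint spectrum of commuting nonnormal operators}, Proc. Amer. Math. Soc. \textbf{29} (1971), 499--505.

\bibitem{Carleson} L. Carleson, \emph{Representations of continuous functions}, Math. Z. \textbf{66} (1957), 447--451.

\bibitem{CH} N. Chalmoukis and M. Hartz, \emph{Potential theory and boundary behavior in the Drury--Arveson space}, arXiv:2410.07773.

\bibitem{CD16} R. Clou\^atre and K. R. Davidson, \emph{Duality, convexity and peak interpolation in the Drury-Arveson space}, Adv. Math. \textbf{295} (2016), 90--149.

\bibitem{CD18} R. Clou\^atre and K. R. Davidson, \emph{Ideals in a multiplier algebra on the ball}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1509--1527.

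\bibitem{CT} R. Clou\^atre and E. J. Timko, \emph{Localizable points in the support of a multiplier ideal and spectra of constrained operators}, arXiv:1911.03525.

\bibitem{CSW} \c S. Costea, E. T. Sawyer and B. D. Wick, \emph{The corona theorem for the Drury--Arveson Hardy space and other holomorphic Besov--Sobolev spaces on the unit ball in $\bC^n$}, Anal. PDE \textbf{4} (2011), 499--550.

\bibitem{DH} K. R. Davidson and M. Hartz, \emph{Interpolation and duality in algebras of multipliers on the ball}, J. Eur. Math. Soc. \textbf{25} (2023), 2391--2434.

\bibitem{DP} K. R. Davidson and D. R. Pitts, \emph{Nevanlinna-Pick interpolation for non-commutative analytic Toeplitz algebras}, Integral Equations Operator Theory \textbf{31} (1998), 321--337.

\bibitem{DRS11} K. R. Davidson, C. Ramsey and O. M. Shalit, \emph{The isomorphism problem for some universal operator algebras}, Adv. Math. \textbf{228} (2011), 167--218.

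\bibitem{DRS15} K. R. Davidson, C. Ramsey and O. M. Shalit, \emph{Operator algebras for analytic varieties}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1121--1150.

\bibitem{DEHS} M. Didas, J. Eschmeier, M. Hartz and M. Scherer, \emph{Spectra of quotient modules}, arXiv:2306.02997.

\bibitem{FX} Q. Fang and J. Xia, \emph{Commutators and localization on the Drury--Arveson space}, J. Funct. Anal. \textbf{260} (2011), 639--673.

\bibitem{Hartz} M. Hartz, \emph{Henkin measures for the Drury--Arveson space}, Michigan Math. J. \textbf{67} (2018), 815--826.

\bibitem{Hed} H. Hedenmalm, \emph{Closed ideals in the ball algebra}, Bull. London Math. Soc. \textbf{21} (1989), 469--474.

\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, 1990.

\bibitem{Izzo} A. J. Izzo, \emph{Pick and peak interpolation}, Proc. Amer. Math. Soc. \textbf{146} (2018), 717--721.

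\bibitem{Pop} G. Popescu, \emph{Poisson transforms on some $C^*$-algebras generated by isometries}, J. Funct. Anal. \textbf{161} (1999), 27--61.

\bibitem{Rudin56} W. Rudin, \emph{Boundary values of continuous analytic functions}, Proc. Amer. Math. Soc. \textbf{7} (1956), 808--811.

\bibitem{Rudin57} W. Rudin, \emph{The closed ideals in an algebra of analytic functions}, Canad. J. Math. \textbf{9} (1957), 426--434.

\bibitem{SS} G. Salomon and O. M. Shalit, \emph{The isomorphism problem for complete Pick algebras: a survey}, arXiv:1412.7817.

\end{thebibliography}

\end{document}
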